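\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Is}{I^{\sharp}}
\newcommand{\Cs}{C^{\sharp}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Dotted spheres and the spectral sequence\\
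from $F_5$ homology to instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Kronheimer and Mrowka's theorem that $F_5$ homology
in characteristic $2$ is the $E_2$ page of a spectral sequence abutting to
instanton homology with local coefficients. The page is determined by the
values of a $2$-sphere carrying at most three dots. Two of these four values
are read off from the flat connections, the third is forced by a rotation, and
the fourth has no effect on the answer.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Two deformations}

Kronheimer and Mrowka defined the singular instanton homology $\Is(K)$ of a
link $K\subset\R^3$ in \cite{KM-unknot}. They showed there that it is the
abutment of a spectral sequence starting from the Khovanov homology of the
mirror image $\bar K$. Each end of that spectral sequence can be deformed. On
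the instanton side one introduces local coefficients, using holonomy either
along $K$ \cite{KM-singular,KM-s} or along the edges of an auxiliary theta
graph \cite{KM-deformation}. Using both, as in \cite{KM-BN}, gives a module
$\Is(K;\Gamma)$ over
\[
  \cR=\F_2[T_0^{\pm1},T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}].
\]

On the combinatorial side one deforms the Frobenius algebra
\cite{Bar-Natan,Khovanov}. Given elements $a,b$ of a commutative
$\F_2$-algebra $\cS$, let $F_{a,b}$ be the Frobenius system with algebra
\[
  A_{a,b}=\cS[X]/(X^2+aX+b),
\]
counit $\eps(1)=0$, $\eps(X)=1$, and comultiplication
\[
  \Delta(1)=1\otimes X+X\otimes1+a(1\otimes1),\qquad
  \Delta(X)=X\otimes X+b(1\otimes1).
\]
We write $C(D;F_{a,b})$ for the Khovanov complex that this system assigns to a
diagram $D$ of $K$, and $\sH(K;F_{a,b})$ for its homology. Khovanov's system
$F_5$, reduced mod $2$, is $F_{h,t}$ over $\F_2[h,t]$. The system $F_{h,0}$
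over $\F_2[h]$ gives Bar-Natan homology, $\BN(K)$.

\subsection{A spectral sequence between them}

Let $r:\F_2[h,t]\to\cR$ send $h$ and $t$ respectively to
\[
\begin{aligned}
 P&=T_1T_2T_3+T_1T_2^{-1}T_3^{-1}+T_2T_3^{-1}T_1^{-1}+T_3T_1^{-1}T_2^{-1},\\
 Q&=\sum_{j=0}^{3}\,(T_j^2+T_j^{-2}),
\end{aligned}
\]
so that $F_5\otimes_r\cR=F_{P,Q}$. Our purpose is to give a shorter proof of
the main theorem of \cite{KM-BN}.

\begin{theorem}[Kronheimer--Mrowka]\label{thm:main}
For every knot or link $K\subset\R^3$, there is a spectral sequence of
$\cR$-modules with $E_2$ page $\sH(\bar K;F_5\otimes_r\cR)$ which abuts to
$\Is(K;\Gamma)$.
\end{theorem}

Bar-Natan homology enters \cite{KM-BN} after a change of coefficients that
makes $X^2+PX+Q$ factorize. The proof below shows that the factorization is not
needed.

\begin{corollary}\label{cor:BN}
For every homomorphism of commutative rings $\sigma:\cR\to\cS$, there is a
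spectral sequence of $\cS$-modules
\[
  \sH(\bar K;F_{\sigma(P),\sigma(Q)})\;\cong\;\sH(\bar K;F_{\sigma(P),0})
  \;\Longrightarrow\;\Is(K;\Gamma\otimes_\sigma\cS).
\]
If $\cS$ is flat over $\F_2[h]$ via $h\mapsto\sigma(P)$, as $\cR$ itself is,
then the $E_2$ page is $\BN(\bar K)\otimes_{\F_2[h]}\cS$.
\end{corollary}

\subsection{Ingredients of the proof}

The argument in \cite{KM-BN}, which is the only earlier proof we know, has two
parts. One is the cube of resolutions, carried over from \cite{KM-unknot}. The
other is the identification of $(E_1,d_1)$, which takes up Sections~3--5 of
that paper. There a dot operator is introduced, and its quadratic relation is
found by analyzing bubbles in codimension $4$. The functor $\Is$ is extended to
immersed surfaces, and the effects of twist moves and finger moves are computed
from moduli spaces on blow-ups. These formulae are combined with excision to
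identify the homology of an unlink canonically with a tensor power.

We keep the cube, and replace the second part by three observations.
\begin{enumerate}
\item The edges of the cube are surfaces in $[0,1]\times\R^2$. Capped off with
  disks in the same $3$-dimensional space, they become unlinked spheres in
  $\R^4$. So $(E_1,d_1)$ is determined by the values $\eps_d$ of one sphere
  with $d\le3$ dots. No excision theorem or immersed surface is needed.
\item The flat connections give $\eps_0=0$ and $\eps_1=1$. Reversing the
  orientation of a dot adds $P$ to it, and a sphere can be turned over by a
  rotation. Applied to a sphere with three dots, this forces $\eps_2=P$.
\item The remaining value $\eps_3$ governs only the constant term $b$ of the
  Frobenius algebra. In characteristic $2$, the complex $C(D;F_{a,b})$ is
  independent of $b$ up to isomorphism, so $\eps_3$ need not be computed.
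\end{enumerate}

Beyond the definition of $\Is(K;\Gamma)$ and its standard analytic foundations,
we quote two pieces of gauge theory, both of which are also quoted in
\cite{KM-BN}. They are the cube of \cite{KM-unknot}, and the construction of
point-class operators in \cite{KM-deformation}, with the value of one such
operator on the empty link. No lemma of \cite{KM-BN} is used. In particular, we
check in section~\ref{subsec:cube} that the cube tolerates local coefficients.
We do not recover the other results of \cite{KM-BN}, such as the quadratic
relation, the formulae for immersed surfaces, or the reduced theory.

Several ideas here are borrowed. Our dot is a reformulation of the one in
\cite{KM-BN}, where the values $\eps_0$ and $\eps_1$ also appear. Recovering a
functor from closed surfaces is the universal construction of \cite{BHMV}; it
is applied to the unknot and the pair of pants in \cite{KM-BN}. The symmetry
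$X\mapsto X+h$ is well known (see \cite{Khovanov-Sano}), and is recorded in
\cite{KM-BN} as a property of the algebra, whereas we use it to find the
algebra. The third observation follows, up to homotopy, from Naot's description
of the universal complex \cite[section 6.6]{Naot}, and extends the splittings
of Shumakovitch \cite{Shumakovitch} and Wigderson \cite{Wigderson}. We include
a direct proof.

\section{The functor $\Is(K;\Gamma)$}

This section recalls the definitions, in the form given in
\cite[section 2]{KM-BN}, and one calculation from \cite{KM-deformation}.

\subsection{The local system}

Place a standard theta graph $\theta$ in a small ball at infinity in $S^3$, and
put $K^\sharp=K\cup\theta$. Regard $S^3$ as an orbifold, with isotropy $\Z/2$
along the edges of $K^\sharp$ and the Klein group $V_4$ at its vertices. Let
$\cB^\sharp(K)$ be the space of gauge-equivalence classes of $\SU(2)$
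connections on $S^3\setminus K^\sharp$ whose adjoint connections extend over
the orbifold, with the isotropy groups acting effectively on the fibers. The
limiting holonomy around each meridian then has order $4$. Because of the
vertices, every connection has stabilizer $\pm1$.

Along $K^\sharp$ the adjoint connection reduces to a circle. Its holonomies
along the three edges of $\theta$ define maps
$h_1,h_2,h_3:\cB^\sharp(K)\to\R/\Z$. The product of its holonomies along the
components of $K$, taken using a framing, defines a fourth map $h_0$. The local
system $\Gamma$ has fibers
\[
  T_0^{h_0}T_1^{h_1}T_2^{h_2}T_3^{h_3}\,\cR\subset\F_2[\R^4].
\]
The module $\Is(K;\Gamma)$ is the Floer homology of a perturbed Chern--Simons
functional with these coefficients. It is computed by a free differential
$\cR$-module $\Cs(K)$ with one generator for each critical point. (Bubbles at
the two vertices make canceling contributions to the square of the differential
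\cite[Lemma 3.1]{KM-deformation}.) For the empty link there is a single
critical point, and $\Is(\emptyset;\Gamma)=\cR$.

\subsection{Cobordisms}

A cobordism of links $S\subset[0,1]\times\R^3$, orientable or not, gives a foam
$S^\sharp=S\cup([0,1]\times\theta)$ in $[0,1]\times S^3$. Its \emph{seams} are
the two arcs swept out by the vertices, and the rest consists of
\emph{facets}. The map $\Is(S)$ counts isolated instantons on this orbifold,
with cylindrical ends attached. An instanton is counted with the \emph{weight}
\begin{equation}\label{eq:weight}
  T_0^{\,\nu_0+\frac12 S\cdot S}\,T_1^{\nu_1}T_2^{\nu_2}T_3^{\nu_3},
\end{equation}
where the $\nu_j$ are the Chern--Weil integrals of the circle connections over
$S$ and the three facets of $[0,1]\times\theta$. Weights are locally constant
on moduli spaces, and they multiply under gluing. The maps $\Is(S)$ respect
composition and are invariant under isotopy relative to the boundary. A closed
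surface $\Sigma$ therefore has a value $\langle\Sigma\rangle\in\cR$.

We will use the following dimension counts \cite[section 2]{KM-jsharp}. A
bubble lowers the dimension of a moduli space by at least $2$, and by at least
$4$ unless it lies on a seam. For a closed surface $\Sigma$, the solutions of
action $\kappa$ form a moduli space of formal dimension
\begin{equation}\label{eq:dim}
  8\kappa+\chi(\Sigma)+\tfrac12\Sigma\cdot\Sigma .
\end{equation}

\subsection{The base-point operator}

A non-singular point $y$ determines an $\SO(3)$ bundle $\mathbb{E}_y$ on the
space of connections. Cutting down moduli spaces by its second
Stiefel--Whitney class defines an operator on Floer homology.

\begin{proposition}[{\cite[section 4.4]{KM-deformation}}]\label{prop:w2}
On $\Is(\emptyset;\Gamma)=\cR$, the operator defined by $w_2(\mathbb{E}_y)$ is
multiplication by $P$.
\end{proposition}

For the empty link the variable $T_0$ plays no part, and the configuration
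space and local system are those of \cite{KM-deformation}. So the cited result
applies as it stands.

\section{Dots}

\subsection{A line bundle}

Let $q$ be a point on a facet of $S^\sharp$, together with an orientation of
the facet at $q$. Write $\bar q$ for the same point with the other orientation.
The orientation directs the meridian at $q$, and the limiting holonomy around
this meridian has eigenvalues $\pm i$. Let $\ell_q$ be the $i$-eigenline. Then
\[
  \ell_{\bar q}\cong\ell_q^{-1},
\]
and the fiber of the adjoint bundle at $q$ is $\R\oplus\ell_q^{2}$.

The gauge transformation $-1$ acts non-trivially on $\ell_q$, but this can be
canceled against a second eigenline. Choose and orient one facet of
$[0,1]\times\theta$, once and for all, and let $p$ be a point on it.

\begin{definition}
A \emph{dot} is a point $q\in S$ with an orientation of $T_qS$. Its class
$\lambda_q$ is the mod $2$ first Chern class of the line bundle
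\[
  L_q=\Hom(\ell_p,\ell_q)
\]
on the space of irreducible connections modulo gauge.
\end{definition}

Since $L_q\otimes L_{\bar q}\cong\ell_p^{-2}$, we have
\begin{equation}\label{eq:reverse}
  \lambda_q+\lambda_{\bar q}=w_2(\R\oplus\ell_p^2)=w_2(\mathbb{E}_y),
\end{equation}
where $y$ is a non-singular point near $p$.

\subsection{Cobordisms with dots}

These classes are turned into maps by the usual construction
\cite[section 9.2]{DK}, as set up for foams in
\cite[section 4.3]{KM-deformation}. Given distinct dots $q_1,\dots,q_k$, choose
distinct reference points $p_1,\dots,p_k$. Let $Z_j$ be a thin neighborhood of
a connected graph which meets $S^\sharp$ only at $p_j$ and $q_j$, and which
contains meridians of the three facets of $[0,1]\times\theta$. The meridians
ensure that solutions remain irreducible on $Z_j$. The $Z_j$ avoid the seams,
and by general position we may take them to be disjoint. On the space of
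irreducible connections over $Z_j$, let $V_j$ be the zero set of a generic
section of $L_{q_j}$. Counting the points of
\[
  M\cap V_1\cap\dots\cap V_k,
\]
for moduli spaces $M$ of dimension $2k$ and with the weights \eqref{eq:weight},
defines a map $\Is(S;q_1,\dots,q_k)$.

\begin{lemma}\label{lem:dots}
These maps are independent of the choices and respect composition. They are
unchanged by isotopy relative to the boundary, and by sliding a dot, with its
orientation, along a path in $S$. For a closed surface,
\begin{equation}\label{eq:flip}
  \langle\Sigma;\bar q_1,q_2,\dots,q_k\rangle
  =\langle\Sigma;q_1,q_2,\dots,q_k\rangle
   +P\,\langle\Sigma;q_2,\dots,q_k\rangle .
\end{equation}
\end{lemma}

\begin{proof}
In an Uhlenbeck limit, the constraint $V_j$ can be lost only if a bubble lies
in $Z_j$. Such a bubble costs at least four dimensions and releases only that
one constraint. Any other bubble costs at least two dimensions and releases
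none. So there is no bubbling in cut-down moduli spaces of dimension $0$ or
$1$. The standard counts of ends then give the chain-map property, the
composition law, and independence of the metric and perturbation.

The same count shows that $V_j$ may be replaced by any other representative of
its mod $2$ class over $Z_j$: a chain bounding the difference provides a chain
homotopy. To compare two choices of $Z_j$, $p_j$ or $q_j$, enlarge $Z_j$ so
that it contains both, together with paths in the facets joining the two
choices of $p_j$ and of $q_j$. By general position it can still be kept
disjoint from the seams and from the other sets. The two line bundles are
isomorphic, by transport along the paths, so the two maps agree. Invariance
under isotopy follows.

Finally, \eqref{eq:reverse} shows that the sum of the values with $q_1$ and
with $\bar q_1$ is obtained by cutting down by $w_2(\mathbb{E}_y)$ instead.
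This class does not involve $\Sigma$. By the preceding paragraph we may move
$y$, and the set carrying the representative, into a collar at the incoming
end which is disjoint from $\Sigma$. The composition law and
Proposition~\ref{prop:w2} now give \eqref{eq:flip}.
\end{proof}

\section{Spheres and unlinks}

\subsection{Flat connections}

\begin{lemma}\label{lem:flat}
If $K$ is an unlink of $n$ components, the flat connections in $\cB^\sharp(K)$
form a Morse--Bott critical manifold $(S^2)^n$. The perturbation can be chosen
so that $\Cs(K)$ has rank $2^n$.
\end{lemma}

\begin{proof}
The fundamental group of $S^3\setminus K^\sharp$ is free on meridians
$\mu_1,\mu_2$ of $\theta$ and $m_1,\dots,m_n$ of $K$. We seek representations
in which these elements and $\mu_1\mu_2$ have trace zero. After a conjugation,
unique up to sign, $\mu_1$ and $\mu_2$ map to the quaternions $\mathbf{i}$ and
$\mathbf{j}$. The $m_k$ then map to arbitrary unit imaginary quaternions $x_k$.

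The orbifold fundamental group is $V_4*\Z/2*\dots*\Z/2$. Its space of adjoint
cocycles has dimension $3+2n$, and the coboundaries have dimension $3$. So
$H^1$ has dimension $2n$, which is the Morse--Bott condition. The holonomy
perturbation formed from the traces along the loops $\mu_1m_k$ restricts to
$-2\sum_k\mathbf{i}\cdot x_k$, a Morse function with $2^n$ critical points. A
small multiple of it has the required property.
\end{proof}

\subsection{One sphere}

Let $\Sigma$ be an oriented round sphere in $(0,1)\times\R^2$, where
$\R^2\subset\R^3$ is the plane $z=0$. Let $\eps_d\in\cR$ be its value with $d$
dots, all carrying the given orientation. Rotation through $\pi$ in the $(y,z)$
coordinates, about the center of $\Sigma$, is the end of an isotopy which
returns $\Sigma$ to itself by a reflection. So $\eps_d$ is the same for the two
orientations.

\begin{proposition}\label{prop:sphere}
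We have $\eps_0=0$, $\eps_1=1$ and $\eps_2=P$.
\end{proposition}

\begin{proof}
By \eqref{eq:dim}, the moduli spaces have dimension $8\kappa+2$. None has
dimension $0$, so $\eps_0=0$. The one of dimension $2$ consists of flat
connections, which have weight $1$. The complement of $\Sigma^\sharp$ has the
same fundamental group as in the case $n=1$ of Lemma~\ref{lem:flat}, so this
moduli space is a $2$-sphere. It is regular, because $H^0$ vanishes and the
dimension of $H^1$ equals the index, and it therefore persists under small
perturbations. In the normal form of that lemma, $\ell_p$ is constant, while
$\ell_q$ is an eigenline of $x_1\in S^2$. So $L_q$ has degree $\pm1$, and
$\eps_1=1$.

Now take three dots and reverse all of them. The value is still $\eps_3$. On
the other hand, applying \eqref{eq:flip} to each dot gives
\[
  \eps_3=\eps_3+3P\eps_2+3P^2\eps_1+P^3\eps_0=\eps_3+P\eps_2+P^2 .
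\]
Since $\cR$ is a domain and $P\ne0$, it follows that $\eps_2=P$.
\end{proof}

Define $\tau=\eps_3+P^2$, and let $A=A_{P,\tau}$ over $\cR$. In this algebra
$\eps(X^2)=P$ and $\eps(X^3)=P^2+\tau$. Hence
\begin{equation}\label{eq:counit}
  \eps_d=\eps(X^d),\qquad 0\le d\le3 .
\end{equation}

\subsection{Planar links and saddles}

Call a link \emph{planar} if it lies in $\R^2$, and a cobordism planar if it
lies in $[0,1]\times\R^2$. Color the complementary regions of a planar
cobordism alternately black and white, with the unbounded region white, and
orient the surface as the boundary of the black regions. These orientations are
compatible with composition. From now on, every dot carries this orientation.

\begin{lemma}\label{lem:product}
A planar union of disjoint spheres, carrying $d_1,\dots,d_k$ dots, has value
$\eps_{d_1}\cdots\eps_{d_k}$.
\end{lemma}

\begin{proof}
Each sphere bounds a ball in $(0,1)\times\R^2$. Translate the spheres by
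different amounts in the $z$ direction. This is an isotopy, and afterwards the
balls are disjoint. We can then shrink the balls and move them until they are
round and occupy disjoint intervals of the first coordinate. The result follows
from the composition law, because $\Is(\emptyset;\Gamma)=\cR$.
\end{proof}

Let $K$ be a planar link with $n$ components. Write $A(K)=A^{\otimes n}$, with
one factor for each component. It has a basis of monomials
$X^{\mathbf a}=X^{a_1}\otimes\dots\otimes X^{a_n}$, where
$\mathbf a\in\{0,1\}^n$, and it carries the pairing
\[
  (f,g)=\eps^{\otimes n}(fg).
\]
This pairing is perfect, since its matrix is a tensor power of
$\left(\begin{smallmatrix}0&1\\1&P\end{smallmatrix}\right)$.

Choose a planar cobordism from $\emptyset$ to $K$ consisting of $n$ disks, and
let $D_{\mathbf a}$ be this cobordism with $a_k$ dots on the $k$th disk.
Reflecting the disks gives dotted cobordisms $D'_{\mathbf b}$ from $K$ to
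$\emptyset$ in the same way. Define $\cR$-linear maps
\[
  A(K)\xrightarrow{\ \alpha_K\ }\Is(K;\Gamma)\xrightarrow{\ \beta_K\ }A(K)
\]
by the formulae
\[
  \alpha_K(X^{\mathbf a})=\Is(D_{\mathbf a})(1),\qquad
  \bigl(\beta_K(\xi),X^{\mathbf b}\bigr)=\Is(D'_{\mathbf b})(\xi).
\]

\begin{proposition}\label{prop:planar}
The maps $\alpha_K$ and $\beta_K$ are inverse isomorphisms. If $S$ is a planar
saddle from $K$ to $K'$, then $\beta_{K'}\,\Is(S)\,\alpha_K$ is the
multiplication or comultiplication of $A$ on the components that merge or
split, and is the identity on the other factors.
\end{proposition}

\begin{proof}
The composite $D'_{\mathbf b}\circ D_{\mathbf a}$ is a planar union of spheres.
By Lemma~\ref{lem:product} and \eqref{eq:counit}, its value is
$\prod_k\eps(X^{a_k+b_k})=(X^{\mathbf a},X^{\mathbf b})$. So
$\beta_K\alpha_K=1$, and $\Is(K;\Gamma)$ has a free summand of rank $2^n$. By
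Lemma~\ref{lem:flat}, it is also the homology of a free differential module of
rank $2^n$. Counting dimensions over the field of fractions, we see that the
differential is zero. Thus $\Is(K;\Gamma)$ is free of rank $2^n$, and
$\alpha_K$ and $\beta_K$ are square matrices inverse to one another.

The composite $D'_{\mathbf b}\circ S\circ D_{\mathbf a}$ is again a planar
union of spheres. One of these is a pair of pants with three disks attached, so
it has at most three dots. Each of the others has at most two, and contributes
the same factor as before. If the three disks carry $a,a',a''$ dots, then the
first sphere contributes $\eps(X^{a+a'+a''})$. In the Frobenius algebra $A$ we
have
\[
  \eps(X^{a+a'+a''})=\bigl(X^{a}X^{a'},\,X^{a''}\bigr)
   =\bigl(\Delta(X^{a}),\,X^{a'}\otimes X^{a''}\bigr).
\]
So the two maps being compared have the same pairings with all basis elements,
and are therefore equal.
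\end{proof}

\section{The spectral sequence}

\subsection{The cube of resolutions}\label{subsec:cube}

Let $D$ be a diagram of $K$ with $N$ crossings, and let $K_v$, for
$v\in\{0,1\}^N$, be its smoothings. These are planar links. To each edge $v>u$
of the cube there corresponds a planar saddle $S_{vu}$ from $K_v$ to $K_u$.

\begin{proposition}\label{prop:cube}
The module $\bigoplus_v\Cs(K_v)$ carries a differential, filtered by $|v|$,
whose homology is $\Is(K;\Gamma)$. The associated spectral sequence has
\[
  E_1=\bigoplus_v\Is(K_v;\Gamma),\qquad
  d_1=\sum_{\text{edges }v>u}\Is(S_{vu}).
\]
\end{proposition}

With constant coefficients, and with a Hopf link in place of $\theta$, this is
Theorem~6.8 and Corollary~8.1 of \cite{KM-unknot}, which follow the model of
\cite{OS}. Its extension to local coefficients is treated as routine in
\cite{KM-s} and \cite{KM-BN}. We have no simplification to offer for this step,
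but we verify that the weights do no harm.

\begin{proof}
The proof in \cite[sections 6 and 7]{KM-unknot} defines the differential, and
the maps and homotopies that compare the cube with $\Cs(K)$ one crossing at a
time, by counting isolated solutions over families of metrics on composites of
skein cobordisms. We use the same counts with the weights \eqref{eq:weight}.
The required identities come from the ends of $1$-dimensional moduli spaces,
and the weight is constant along each component of these. The seams contribute
no ends other than those which cancel within each $\Cs(K_v)$, because a bubble
costs at least two dimensions. There remain the three kinds of ends found in
\cite{KM-unknot}.
\begin{enumerate}
\item[(i)] A solution breaks along a slice $S^3$. These ends give composites of
  the maps, as before, because weights multiply.
\item[(ii)] The metric breaks along a sphere which cuts off a standard pair
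  $(S^4,\RP^2)$ of self-intersection $+2$. It is shown in \cite{KM-unknot} that
  there are no isolated solutions over these faces, so weights are irrelevant.
\item[(iii)] On the composite of three successive skein cobordisms at one
  crossing, the metric breaks along a sphere which cuts off a ball $B$
  containing a twice-punctured $\RP^2$. These ends define a chain map $\Psi$.
\end{enumerate}
The mapping-cone lemma of \cite{OS} completes the proof once $\Psi$ is known to
be a quasi-isomorphism. After filtering by the other crossings, it is enough to
show this when there is only one.

We recall the description of $\Psi$ from \cite[section 7]{KM-unknot}. The
boundary of $B$ meets the surface in a $2$-component unlink, whose flat
connections form an interval $J$. The ball carries an interval $G$ of metrics,
over which the solutions of action $1/8$ form a $1$-manifold $M$. Taking limits
gives a map $\rho:M\to J$ of odd degree. If the surface in $B$ is replaced by
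two disks, the cobordism becomes a product, and $M$ is replaced by a family of
flat connections mapping bijectively to $J$. Both $\Psi$ and the
quasi-isomorphism $\Phi$ induced by this product count fiber products over $J$
with the same isolated solutions outside $B$. So, up to a monomial factor,
$\Psi=c\,\Phi$, where $c$ is the weighted count of a generic fiber of $\rho$.
We must show that $c$ is a unit.

A closed component of $M$ has constant weight and meets a generic fiber in an
even number of points, so it contributes nothing. It therefore suffices to show
that $M$ has just two ends, for then $c$ is the weight of a single arc. An
action of $1/8$ is too small for bubbling or for breaking along $\partial B$,
so the ends of $M$ lie over the two ends of $G$. At each of these the pair
splits into $(S^4,\RP^2)$ and a ball containing a standard annulus. The
solution on the second piece is the unique flat connection, whose circle
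stabilizer absorbs the gluing parameter. The solution on the first piece has
action $1/8$.

We may give the first piece a metric close to the quotient of the Fubini--Study
metric on its branched cover $\CPbar$. For that metric there is one such
solution, and it is regular. Indeed, a solution lifts to an $\SO(3)$ instanton
on $\CPbar$ with $p_1=-1$. All instantons there are unobstructed \cite{AHS},
and the index is $-1$, so the lift is the reducible connection determined by a
generator of $H^2$. The lifts of the covering involution are all conjugate
under its stabilizer. The resulting connection downstairs has holonomy $O(2)$,
so its two $\SU(2)$ lifts are isomorphic. Thus $M$ has one end over each end of
$G$, and $c$ is a monomial.
\end{proof}

\subsection{Changing the constant term}

It remains to exchange the unknown element $\tau$ for $Q$.

\begin{lemma}\label{lem:constant}
Let $\cS$ be a commutative $\F_2$-algebra and $D$ a link diagram. For any
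$a,b,b'\in\cS$, the complexes of $\cS$-modules $C(D;F_{a,b})$ and
$C(D;F_{a,b'})$ are isomorphic.
\end{lemma}

\begin{proof}
We may assume that $D$ is non-empty. Mark a point on it away from the
crossings. At a vertex $v$, number the circles $0,\dots,k$, so that circle $0$
is the marked one. The module at $v$ is
\[
  \cS[X_0,\dots,X_k]\big/(X_j^2+aX_j+b)_{0\le j\le k}.
\]
Put $Y_j=X_j+X_0$, so that $Y_0=0$. In characteristic $2$ the sum of the $j$th
relation and the $0$th is $Y_j^2+aY_j$. The module is therefore
\[
  A_{a,b}\otimes_{\cS}B_v,\qquad
  B_v=\cS[Y_1,\dots,Y_k]\big/(Y_j^2+aY_j)_{1\le j\le k},
\]
where the first factor is generated by $X_0$.

A merge of circles $i$ and $j$ identifies $X_i$ with $X_j$. It thus preserves
the variable of the marked circle and identifies $Y_i$ with $Y_j$. For a split
into circles $i$ and $j$, choose the labels so that $j$ is unmarked. The map
renames the variable of the old circle as $X_i$, and then multiplies by
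\[
  X_i+X_j+a=Y_i+Y_j+a .
\]
In both cases the map is the identity on $A_{a,b}$, tensored with a map
$B_v\to B_u$ that does not involve $b$. Since $A_{a,b}$ is free of rank $2$,
the complex $C(D;F_{a,b})$ is the sum of two copies of a complex that is
independent of $b$.
\end{proof}

\subsection{The $E_2$ page}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the spectral sequence of Proposition~\ref{prop:cube}. By
Proposition~\ref{prop:planar}, the maps $\alpha_{K_v}$ identify $(E_1,d_1)$
with the cube of the Frobenius system $F_{P,\tau}$. Its arrows run from
$1$-smoothings to $0$-smoothings, so it is the Khovanov complex of the mirror
diagram $\bar D$. Lemma~\ref{lem:constant} then gives
\[
  (E_1,d_1)\cong C(\bar D;F_{P,\tau})\cong C(\bar D;F_{P,Q}).
\]
Hence $E_2\cong\sH(\bar K;F_5\otimes_r\cR)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BN}]
The proof of Proposition~\ref{prop:cube} applies to $\Gamma\otimes_\sigma\cS$,
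because $\sigma$ takes monomials to units. With the perturbations of
Lemma~\ref{lem:flat}, each $\Cs(K_v)$ has zero differential, as we saw in
Proposition~\ref{prop:planar}. So the new $(E_1,d_1)$ is the old one tensored
with $\cS$. By Lemma~\ref{lem:constant}, its constant term may be taken to be
either $\sigma(Q)$ or $0$. The last assertion follows from flatness. The ring
$\cR$ is flat over $\F_2[h]$ because it is torsion-free.
\end{proof}

\begin{remark}
The bubbling analysis of \cite{KM-BN} shows that
$\tau=T_0^2+T_0^{-2}+T_1^2+T_1^{-2}$ when $p$ lies on the first facet of
$[0,1]\times\theta$. The element $Q$ arises there from summing the dots defined
by all three facets. This information is needed to describe the dot operators
themselves, but not for Theorem~\ref{thm:main}.
\end{remark}

\end{document}
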